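\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\begin{document}

\title{Minimal cubings by counting cosets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained construction of the minimal cubing of Niblo,
Sageev, Scott and Swarup, and of its embedding in Sageev's cubing. The same
argument puts any finite family of almost invariant sets over finitely
generated subgroups into very good position, without first arranging good
position or building a cubing.
\end{abstract}

Suppose that $X=(X_{1},\ldots,X_{n})$ is a family of nontrivial almost
invariant subsets of a finitely generated group $G$, each over a finitely
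generated subgroup. Sageev \cite{Sageev} associated to $X$ a cubing $C(X)$, by
ordering the translates of the $X_{i}$'s and their complements by inclusion.
Niblo, Sageev, Scott and Swarup \cite{NSSS} showed that when $X$ is in good
position, almost inclusion also yields a cubing $L(X)$, which embeds
equivariantly in $C(X)$. They deduced that every family is equivalent to one
in very good position, meaning that any two translates cross or are nested.
They also showed that $L(X)$ is usually canonical and minimal. The purpose of
this paper is to prove these results more simply.

A picture on a closed surface explains the idea. Take two embedded lines in
the universal cover which lie above closed curves. If they are not a bounded
distance apart and do not cross essentially, it is clear on which side of the
first line the second ought to lie. The awkward case is that of two lines which
stay close together and weave across each other. Good position is the
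assumption that this does not happen. However, two such lines have a common
period, so we can measure the signed area between them over one period and let
the sign decide. Signed area is additive, so these decisions are transitive.
Ties do no harm, as tied lines will end up in the same place. In a group, we
count cosets instead of measuring area.

The argument of \cite{NSSS} rests on three results of Scott and Swarup. The
proof of \cite[Proposition 2.14]{SS} supplies good position, by analysing the
group of elements which preserve $X_{i}$ up to equivalence and
complementation. Then \cite[Lemma 1.14]{SS} shows that almost inclusion is a
partial order, and \cite[Lemma 2.31]{SS-regnbhds} gives a uniform metric bound
on its failure to be inclusion. With this bound, a vertex of $L(X)$ is built in
stages. We use none of these results. Counting cosets gives a preorder for a
family in any position, and counting orbits shows that the sets containing the
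identity violate this preorder only finitely often. Correcting these
violations gives both the embedding (Theorem \ref{embedding}) and very good
position (Theorem \ref{verygood}). These are the main results. The uniqueness
and minimality of $L(X)$ are treated in section \ref{applications}.

Several ingredients are borrowed. The plan of finding an ultrafilter for almost
inclusion and reading off new sets from it is that of \cite{NSSS}. Lemmas
\ref{small} and \ref{nonnested} are essentially Lemmas 2.3 and 2.7 of Scott
\cite{Scott}, and we include proofs. Completing a partial ultrafilter by
maximality is standard; see for example \cite[section 2]{Shepherd}. The signed
count is the classical index of two almost equal sets, familiar from the theory
of two-ended groups \cite{Scott-Wall}; see also \cite{Cornulier}. Its use in
place of good position appears to be new. In related work, Lassonde
\cite{Lassonde} adapted \cite{NSSS} to splittings of groups which need not be
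finitely generated, and Scott and Swarup \cite{SS-adapted} extended good and
very good position to a relative setting. For cocompact actions on cubings,
inessential crossings can also be removed by the iterative procedures of Hagen
and Touikan \cite{HT} and of Shepherd \cite{Shepherd}. The actions considered
here need not be cocompact.

\section{Preliminaries}

\subsection{Almost invariant sets}

Fix a locally finite Cayley graph $\Gamma$ of $G$, with $G$ acting on the left.
For $A\subset G$, write $A^{\ast}$ for the complement, $G_{A}$ for the
stabiliser, $N_{r}(A)$ for the $r$--neighbourhood in $G$, and $\partial A$ for
the set of endpoints of edges joining $A$ to $A^{\ast}$. Two sets are
\textit{almost equal} if their symmetric difference, denoted by $\triangle$, is
finite.

For a subgroup $H$, a subset of $G$ is $H$\textit{--finite} if finitely many
cosets $Hg$ cover it. The set $A$ is $H$\textit{--almost invariant} if $HA=A$
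and $\partial A$ is $H$--finite, and it is \textit{nontrivial} if neither $A$
nor $A^{\ast}$ is $H$--finite. In that case $\partial A$ is a nonempty finite
union of cosets $Hg$. Thus the $H$--finite sets are exactly those which lie in
a bounded neighbourhood of $\partial A$, and both $A$ and $A^{\ast}$ contain
arbitrarily large balls. As $G_{A}$ acts freely on $\partial A$, the index of
$H$ in $G_{A}$ is finite, so we may always replace $H$ by $G_{A}$.

Call a subset of $G$ \textit{small} if it does not contain arbitrarily large
balls. The next lemma shows that for the sets which concern us this agrees with
the usual meaning, a fact mentioned in \cite{NSSS}.

\begin{lemma}
\label{small}For nontrivial almost invariant sets $A$ and $B$, the following
are equivalent.

\begin{enumerate}
\item $A-B$ is small.

\item $A\subset N_{r}(B)$ for some $r$.

\item $A-B$ is $G_{B}$--finite.

\item $A-B$ is $G_{A}$--finite.

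\item $A-B$ is $(G_{A}\cap G_{B})$--finite.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $A-B$ contains no ball of radius $r$, and let $A^{\prime}
=\{g:N_{r}(g)\subset A\}$. Then $A^{\prime}\subset N_{r}(B)$. Also $A^{\prime}$
is nonempty and $G_{A}$--invariant, and $A-A^{\prime}$ is $G_{A}$--finite, so
$A$ lies in a bounded neighbourhood of $A^{\prime}$. Thus 1) implies 2), and
the converse is clear. Conditions 2) and 3) both say that $A-B$ lies in a
bounded neighbourhood of $\partial B$. As $A-B=B^{\ast}-A^{\ast}$, the
equivalence of 1) and 3) gives that of 1) and 4). Finally, a nonempty
intersection $G_{A}g\cap G_{B}g^{\prime}$ is a coset of $G_{A}\cap G_{B}$, so
3) and 4) together are equivalent to 5).
\end{proof}

We call $A$ and $B$ \textit{equivalent}, and write $A\sim B$, if $A\triangle B$
is $G_{A}$--finite. By the lemma, this means that each lies in a bounded
neighbourhood of the other. Equivalent sets have commensurable stabilisers. For
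$\partial A\subset\partial B\cup N_{1}(A\triangle B)$ is $G_{B}$--finite and
contains a coset of $G_{A}$, and the same holds with $A$ and $B$ exchanged.

The \textit{corners} of $(A,B)$ are the four intersections of $A$ or $A^{\ast}$
with $B$ or $B^{\ast}$. The sets \textit{cross} if no corner is small, and are
\textit{nested} if some corner is empty. By condition 2), whether a corner is
small depends only on the equivalence classes of $A$ and $B$.

Throughout, a \textit{family} $X=(X_{1},\ldots,X_{n})$ consists of nontrivial
$H_{i}$--almost invariant sets $X_{i}$, with each $H_{i}$ finitely generated.
Families $X$ and $Y$ are \textit{equivalent} if $X_{i}\sim Y_{i}$ for all $i$.
We put
\[
E=E(X)=\{gX_{i},gX_{i}^{\ast}:g\in G,\ 1\leq i\leq n\},\qquad V_{g}=\{A\in
E:g\in A\}.
\]
A given vertex lies in $\partial A$ for only finitely many $A\in E$, because
$\partial X_{i}$ is $H_{i}$--finite. Following a path in $\Gamma$, we see that
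any two of the sets $V_{g}$ are almost equal. The family is in \textit{good
position} if every pair in $E$ with two small corners is nested, and in
\textit{very good position} if every pair with a small corner is nested.

Finite generation of the $H_{i}$'s is used only in the following lemma.

\begin{lemma}
\label{nonnested}The pairs of elements of $E$ which are not nested fall into
finitely many $G$--orbits.
\end{lemma}

\begin{proof}
Choose a ball $D$ about the identity $e$ such that, for each $i$, it contains
generators of $H_{i}$ and $\partial X_{i}\subset H_{i}D$. Each $H_{i}D$ then
spans a connected subgraph of $\Gamma$. It is enough to consider pairs
$A=X_{i}$, $B=gX_{j}$.

If $H_{i}D$ meets $gH_{j}D$, then $g\in H_{i}fH_{j}$ for some $f$ in the finite
set $DD^{-1}$, and $(A,B)$ is a translate of $(X_{i},fX_{j})$. Otherwise the
connected set $H_{i}D$ misses $\partial B$, so it lies in $B$ or in $B^{\ast}$.
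Similarly $gH_{j}D$ lies in $A$ or in $A^{\ast}$. After passing to complements
if necessary, we have $\partial A\subset B^{\ast}$ and $\partial B\subset
A^{\ast}$. Then no edge of $\Gamma$ leaves $A\cap B$, so this corner is empty.
\end{proof}

\subsection{Cubings}

A \textit{cubing} is a $CAT(0)$ cubed complex, possibly of infinite dimension.
Let $\preceq$ be a preorder on $E$, that is, a reflexive and transitive
relation. Assume that complementation reverses $\preceq$ and that $A\preceq
A^{\ast}$ never holds. An \textit{ultrafilter} on $(E,\preceq)$ is an upward
closed subset of $E$ containing exactly one member of each pair
$\{A,A^{\ast}\}$.

When $\preceq$ is a partial order, Sageev's complex $K(E,\preceq)$ has the
ultrafilters as vertices. An edge joins $V$ to $V^{\prime}$ when
$|V-V^{\prime}|=1$, and a cube is filled in wherever its $1$--skeleton appears.
We need the following general fact \cite{Sageev,Roller}, whose proof we recall.

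\begin{lemma}
\label{components}Two vertices $V$ and $V^{\prime}$ lie in the same component
of $K(E,\preceq)$ if and only if they are almost equal, and their edge-path
distance is then $|V-V^{\prime}|$. Each component is a cubing.
\end{lemma}

\begin{proof}
If $V-V^{\prime}$ is finite and nonempty, a minimal element $A$ of it is
minimal in $V$, as $V^{\prime}$ is upward closed. So replacing $A$ by $A^{\ast}$
gives an ultrafilter one step nearer to $V^{\prime}$. This proves the first
statement. Given three vertices of a component, the elements of $E$ lying in at
least two of them form an ultrafilter, and this is the only vertex lying on a
geodesic between each two of the three. Thus the $1$--skeleton is a median
graph, and filling in the cubes of a median graph gives a cubing
\cite{Chepoi,Roller}.
\end{proof}

Sageev's cubing $C(X)$ is the component of $K(E,\subset)$ containing the
$V_{g}$'s.

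\section{The new preorder}

Let $X$ be any family. For $A,B\in E$, let $\nu(A,B)$ be the number of orbits
of $G_{A}\cap G_{B}$ on $A-B$. By Lemma \ref{small}, this is finite exactly
when $A-B$ is small.

\begin{definition}
We write $A\leq B$ if $\nu(A,B)$ is finite and $\nu(A,B)\leq\nu(B,A)$.
\end{definition}

If $A$ and $B$ are inequivalent, this just says that $A-B$ is small. If they
are equivalent, it compares the sizes of the two small corners.

\begin{lemma}
\label{preorder}The relation $\leq$ is a $G$--invariant preorder which extends
inclusion and is reversed by complementation, and $A\leq A^{\ast}$ never holds.
Further:

\begin{enumerate}
\item If $A-B$ is small, then $A\leq B$ or $B\leq A$.

\item If $A\leq B$, and $A$ and $B$ are nested, then $A\subset B$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\nu(B^{\ast},A^{\ast})=\nu(A,B)$, and no element of $E$ is small. So
only transitivity and 2) need proof.

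Let $A\leq B\leq C$. By condition 2) of Lemma \ref{small}, the set $A-C$ is
small. If $C-A$ is not small, then $A\leq C$. Otherwise the same condition
shows that $A$, $B$ and $C$ are all equivalent, so that $J=G_{A}\cap G_{B}\cap
G_{C}$ has finite index in each of their stabilisers. Let $P$ and $Q$ be two of
these three sets. As $G$ acts freely on itself, counting $J$--orbits instead
multiplies $\nu(P,Q)$ and $\nu(Q,P)$ by the same index. Hence
\[
P\leq Q\quad\text{if and only if}\quad\sum_{Jg\in J\backslash G}\bigl(\chi
_{Q}(g)-\chi_{P}(g)\bigr)\geq0,
\]
where $\chi$ denotes the characteristic function and only finitely many terms
are nonzero. Adding the inequalities for $(A,B)$ and $(B,C)$ gives $A\leq C$.

For 2), the small set $A-B$ cannot equal $A$ or $B^{\ast}$, so $A\cap B$ and
$A^{\ast}\cap B^{\ast}$ are nonempty. Thus $\nu(A,B)$ or $\nu(B,A)$ is zero,
and in either case $\nu(A,B)=0$.
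\end{proof}

\begin{remark}
\label{agrees}For $X$ in good position, almost inclusion of $A$ in $B$ is
defined in \cite{SS,NSSS} to mean that $A-B$ is empty or is the only small
corner. This clearly implies $A\leq B$. Conversely, if $A\leq B$ and there is a
second small corner, then $A$ and $B$ are nested, so $A\subset B$ by part 2).
Thus in good position $\leq$ is almost inclusion. The same reasoning shows that
$A\leq B\leq A$ forces $A=B$, so it is a partial order. In very good position,
part 2) shows that $\leq$ is inclusion.
\end{remark}

\section{Constructing cubings and sets in very good position}

We continue with an arbitrary family $X$. The set $V_{e}$ need not be upward
closed for $\leq$, but it very nearly is.

\begin{lemma}
\label{finite}There are only finitely many pairs $A\leq B$ in $E$ with $e\in
A-B$.
\end{lemma}

\begin{proof}
The group $G$ acts on the set of triples $(A,B,g)$ with $A\leq B$ and $g\in
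A-B$. In such a triple $A$ and $B$ are not nested, by part 2) of Lemma
\ref{preorder}. So by Lemma \ref{nonnested} only finitely many orbits of pairs
$(A,B)$ occur. Each of these accounts for $\nu(A,B)<\infty$ orbits of triples,
and each orbit of triples has exactly one member with $g=e$.
\end{proof}

\begin{lemma}
\label{vertex}Some ultrafilter $W$ on $(E,\leq)$ is almost equal to $V_{e}$.
\end{lemma}

\begin{proof}
Say that $A$ and $B$ \textit{conflict} if $A\leq B^{\ast}$. This relation is
symmetric, and each $A$ conflicts with $A^{\ast}$ but not with itself. By Lemma
\ref{finite}, we can delete finitely many elements from $V_{e}$ to leave a set
$U$ without conflicts. A set without conflicts which contains $U$ can gain only
deleted elements or their complements. So there is a maximal such set $W$, and
it is almost equal to $V_{e}$.

If $W$ contained neither $A$ nor $A^{\ast}$, maximality would give $B,C\in W$
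with $B\leq A^{\ast}$ and $A^{\ast}\leq C^{\ast}$, and then $B$ and $C$ would
conflict. So $W$ contains exactly one of $A$ and $A^{\ast}$. If $A\in W$ and
$A\leq B$, then $B^{\ast}$ conflicts with $A$, so $B\in W$.
\end{proof}

Both main results follow from this lemma.

\begin{theorem}
\label{embedding}Let $G$ be a finitely generated group, and let $X_{1}
,\ldots,X_{n}$ be nontrivial almost invariant subsets over finitely generated
subgroups, in good position. Then the ultrafilters on $(E,\leq)$ which are
almost equal to $V_{e}$ are the vertices of a nonempty $G$--invariant component
$L(X)$ of $K(E,\leq)$. This component is a cubing and a subcomplex of $C(X)$.
The inclusion $L(X)\rightarrow C(X)$ is $G$--equivariant and preserves
edge-path distances.
\end{theorem}

\begin{proof}
By Remark \ref{agrees}, the relation $\leq$ is the partial order of almost
inclusion. By Lemmas \ref{vertex} and \ref{components}, the given ultrafilters
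exist and are the vertices of one component, which is a cubing. It is
$G$--invariant because $gV_{e}=V_{g}$ is almost equal to $V_{e}$. As $\leq$
extends inclusion, every vertex of $L(X)$ is a vertex of $C(X)$. Edges, cubes,
distances and the action of $G$ are given by the same rules in both complexes.
\end{proof}

The basic vertices used in \cite{NSSS} are ultrafilters on $(E,\leq)$ almost
equal to some $V_{g}$, so $L(X)$ is exactly the cubing defined there.

For the second result, let $W$ be any subset of $E$ containing exactly one
member of each pair $\{A,A^{\ast}\}$, and put
\[
\sigma(A)=\{g\in G:g^{-1}A\in W\}.
\]
Then $\sigma(gA)=g\sigma(A)$ and $\sigma(A^{\ast})=\sigma(A)^{\ast}$. Every map
from $E$ to the subsets of $G$ with these two properties arises in this way,
from $W=\{A:e\in\sigma(A)\}$. The identity map arises from $V_{e}$. Hence
$A\triangle\sigma(A)=\{g:g^{-1}A\in V_{e}\triangle W\}$, which consists of one
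coset of $G_{A}$ for each translate of $A$ in $V_{e}\triangle W$. As $E$ has
finitely many orbits,
\begin{equation}
V_{e}\triangle W\text{ is finite}\iff A\triangle\sigma(A)\text{ is }
G_{A}\text{--finite for every }A\in E. \label{dictionary}
\end{equation}

\begin{theorem}
\label{verygood}Let $G$ be a finitely generated group, and for $1\leq i\leq n$
let $X_{i}$ be a nontrivial almost invariant subset over a finitely generated
subgroup $H_{i}$. Then there are $H_{i}$--almost invariant sets $Z_{i}\sim
X_{i}$ such that $(Z_{1},\ldots,Z_{n})$ is in very good position.
\end{theorem}

\begin{proof}
Define $\sigma$ using the ultrafilter $W$ of Lemma \ref{vertex}, and put
$Z_{i}=\sigma(X_{i})$. This set is $H_{i}$--invariant, and by
(\ref{dictionary}) it differs from $X_{i}$ by an $H_{i}$--finite set. So it is
$H_{i}$--almost invariant and equivalent to $X_{i}$, and $E(Z)=\sigma(E)$. As
$W$ is upward closed, $A\leq B$ implies $\sigma(A)\subset\sigma(B)$.

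Any corner of a pair in $E(Z)$ can be written as $\sigma(A)-\sigma(B)$. If it
is small, then so is $A-B$, and hence $A\leq B$ or $B\leq A$. Thus one of
$\sigma(A)$ and $\sigma(B)$ contains the other, and the pair is nested.
\end{proof}

\section{Applications\label{applications}}

The main proofs are complete. We now recover the statements in \cite{NSSS}
that $L(X)$ is canonical and minimal. A set $A$ is \textit{invertible} if
$A^{\ast}$ is a translate of $A$. A family $X$ has \textit{parallel orbits} if
a translate of $X_{i}$ is equivalent to $X_{j}$ or $X_{j}^{\ast}$ for some
$i\neq j$.

\begin{lemma}
\label{unique}Let $Y$ and $Z$ be equivalent families in good position, without
parallel orbits. If no $Y_{i}$ or $Z_{i}$ is invertible, there is a
$G$--equivariant isomorphism $(E(Y),\leq)\rightarrow(E(Z),\leq)$ preserving
complementation and equivalence classes, and it induces an isomorphism
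$L(Y)\rightarrow L(Z)$. If invertible sets are allowed, the families in good
position equivalent to $Y$ give at most $3^{n}$ ordered sets up to such
isomorphisms.
\end{lemma}

\begin{proof}
Such an isomorphism carries $L(Y)$ to $L(Z)$, by (\ref{dictionary}). To find
one, let $G\times\mathbb{Z}_{2}$ act on subsets of $G$, with the second factor
acting by complementation. Fix $i$, let $\mathcal{K}$ be the stabiliser of the
equivalence class of $Y_{i}$, and put $\mathcal{K}_{0}=\mathcal{K}\cap G$. Let
$T_{Y}$ and $T_{Z}$ be the intersections of this class with $E(Y)$ and $E(Z)$.
As there are no parallel orbits, $\mathcal{K}$ is transitive on each. The order
between inequivalent sets depends only on their classes. So it suffices to find
a $\mathcal{K}$--equivariant order isomorphism $T_{Y}\rightarrow T_{Z}$ for
each $i$, and to extend these equivariantly.

By good position, $T_{Y}$ is totally ordered by inclusion. Only finitely many
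elements of $E(Y)$ separate two given points of $G$, so only finitely many lie
between two elements of $T_{Y}$. Thus we can identify $T_{Y}$ with an interval
in $\mathbb{Z}$. Each $g\in\mathcal{K}_{0}$ acts as a translation $x\mapsto
x+\tau_{Y}(g)$, and any other element of $\mathcal{K}$ acts as a reflection.
The same applies to $Z$.

The homomorphisms $\tau_{Y}$ and $\tau_{Z}$ have the same sign everywhere. By
symmetry, we need only exclude $\tau_{Y}(g)>0\geq\tau_{Z}(g)$. In that case,
choose $r$ with $Y_{i}\subset N_{r}(Z_{i})$. The infinitely many sets
$g^{m}Y_{i}$, for $m\geq0$, would all contain $Y_{i}$ and lie in $N_{r}
(Z_{i})\neq G$, which is impossible.

Let $k\in\{1,2\}$ be the number of $\mathcal{K}_{0}$--orbits on $T_{Y}$. If
$\tau_{Y}$ is nonzero its image is $k\mathbb{Z}$, so $\tau_{Y}$ is determined
by its sign and by $k$. If $\mathcal{K}=\mathcal{K}_{0}$, then $k=1$ for both
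families and we are done. Otherwise fix an element of $\mathcal{K}
-\mathcal{K}_{0}$, and shift the coordinate so that it acts by $x\mapsto c-x$
with $c\in\{0,1\}$. Now $(k,c)$ determines the action, and $T_{Y}$ is the orbit
of $0$. If $Y_{i}$ is not invertible, no reflection fixes a point, so
$(k,c)=(2,1)$. If it is invertible, $(k,c)$ is $(1,0)$ or $(1,1)$. Both
assertions follow.
\end{proof}

\begin{theorem}
Let $X$ be a family in good position without parallel orbits, such that no
$X_{i}$ is equivalent to an invertible set. Then $L(X)$ embeds
$G$--equivariantly in $C(Y)$ for every family $Y$ equivalent to $X$. It embeds
as a subcomplex if $Y$ is in good position. It is isomorphic to $C(Y)$ if $Y$
is in very good position, and such families exist.
\end{theorem}

\begin{proof}
If $Y$ is in good position, then $L(X)\cong L(Y)\subset C(Y)$ by Lemma
\ref{unique} and Theorem \ref{embedding}. In very good position $L(Y)=C(Y)$, by
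Remark \ref{agrees}. For general $Y$, take the surjection $\sigma
:E(Y)\rightarrow E(Z)$ from the proof of Theorem \ref{verygood}. As $L(X)\cong
C(Z)$, it remains to embed $C(Z)$ in $C(Y)$.

As $G_{A}$ has finite index in $G_{\sigma(A)}$, the fibres of $\sigma$ have
bounded size. Also $A\subsetneq B$ implies $\sigma(A)\subsetneq\sigma(B)$. For
if $\sigma(A)=\sigma(B)$, then $A\sim B$, so $B$ is $gA^{\ast}$ or $gA$ for
some $g$. In the first case $\sigma(A)$ is invertible, contrary to hypothesis.
In the second $g\in G_{\sigma(A)}$, so a positive power of $g$ stabilises $A$,
contrary to $A\subsetneq gA$.

Identify each ultrafilter with its characteristic function, and each cube with
the convex hull of its vertices. The points of $C(Y)$ are then the functions
$x:E(Y)\rightarrow[0,1]$ which agree with $V_{e}$ outside a finite set, satisfy
$x(A)+x(A^{\ast})=1$, and have $x(A)=0$ or $x(B)=1$ whenever $A\subsetneq B$.
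The same description applies to $C(Z)$. By the preceding paragraph and
(\ref{dictionary}), the map $x\mapsto x\circ\sigma$ preserves these conditions.
It is $G$--equivariant and merely repeats coordinates, so it is the required
embedding.
\end{proof}

\begin{remark}
Suppose that a subfamily $X^{\prime}$ of $X$ is already in very good position.
Then $V_{e}\cap E(X^{\prime})$ has no conflicts, so the deletions in Lemma
\ref{vertex} can be made outside $E(X^{\prime})$, and $\sigma$ is then the
identity on $E(X^{\prime})$. Adding one set at a time, we see that Theorem
\ref{verygood} holds for countably many sets $X_{i}$. This extension is due to
Scott and Swarup \cite{SS-adapted}.
\end{remark}

Finally, the splitting theorem at the end of \cite{NSSS} follows as it does
there. Let $G$ and $H$ be finitely generated, and let $A$ be a nontrivial
$H$--almost invariant subset of $G$. Niblo \cite{Niblo} proved that $G$ splits
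over a subgroup commensurable with $H$, provided that $g$ commensurises $H$
whenever $gA$ and $A$ are not nested. Theorem \ref{verygood} puts $A$ in very
good position without changing $H$ or the set of $g$ for which $gA$ crosses
$A$. So it is enough to assume that $g$ commensurises $H$ whenever $gA$ crosses
$A$.

\end{document}
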